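# Which Stokes data survive a degeneration? Integrable deformations in arbitrary Poincaré rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sabbah, following Cotti, Dubrovin and Guzzetti, proved that the Stokes data at a coalescence point of the exponential factors $t_i/z$ extend uniquely to an integrable deformation. We solve the extension problem for holomorphic families of exponential factors of any pole order, ramified or not, with arbitrary degenerations. The direct analogue of Sabbah's theorem is false, and we determine exactly which data extend, locally and globally. We also treat a class of turning points at which there is no formal decomposition, including the caustics of Frobenius manifolds. The main tool is a theorem on multisummation that is uniform across turning points.

## 1. Introduction

Let $T$ be a connected complex manifold. A *connection over $T$* is a germ, along $T\times\{0\}\subset T\times\mathbb C_z$, of a locally free $\mathcal O(*T)$-module with an integrable connection. Locally it is an integrable system $dY=\Omega Y$ with poles only on $z=0$. *Formal* sections locally have entries in $\mathcal O(B)((z))$, with $B\subset T$ open.

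Fix a connection $\mathcal N$ over $T$. A *marked connection* is a connection $\mathcal M$ with a formal horizontal isomorphism $\hat F:\hat{\mathcal N}\to\hat{\mathcal M}$. Isomorphism classes of marked connections form a sheaf $\mathcal H$ on $T$.

Let $\mathcal N_t$ be the restriction to $\{t\}\times(\mathbb C,0)$, and let $H(\mathcal N_t)$ be the corresponding set of classes in one variable. It is an affine space, parametrized by Stokes multipliers $S_d$, one for each direction $d$ (see §2). The problem is to understand the restriction map on the stalk,
$$\operatorname{res}_{t_o}:\mathcal H_{t_o}\longrightarrow H(\mathcal N_{t_o}).$$

### Previous results

- If the exponential factors do not degenerate at $t_o$, the map is bijective (Jimbo–Miwa–Ueno [JMU], Malgrange [M1]).
- If $\mathcal N$ is a direct sum of regular connections twisted by $e^{t_i/z}$, or a pullback of such a sum, the map is bijective at every point. This is the main theorem of Sabbah [S1], inspired by Cotti–Dubrovin–Guzzetti [CDG]. It includes an extension to star-shaped domains. Cotti [C1] gave an analytic approach.
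- For these simple poles, the Stokes entries of coalescing pairs vanish at nearby points [CDG, G1, S2].
- The map is injective for arbitrary $\mathcal N$, even for singular pole divisors (Teyssier [T]).

Deformations within a fixed stratum are studied in [BM, G2, R], and moduli of Stokes data for good formal structures in [PT]. Cotti [C2, §1.1] expects many results on degenerate deformations to extend to higher Poincaré rank. I know of no earlier determination of the image of $\operatorname{res}_{t_o}$ for general degenerations of higher order poles.

### New results

Call $\mathcal N$ *elementary* if, after a ramification $z=w^p$, it is a direct sum of regular connections twisted by exponentials. Locally it then has a fundamental matrix
$$Y^0=\bigoplus_i e^{q_i(t,z)}z^{L_i},\qquad q_i\in z^{-1/p}\mathcal O(T)[z^{-1/p}],$$
with distinct $q_i$ and constant matrices $L_i$ of size $n_i$. For $i\ne j$ write
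$$q_i-q_j=a_{ij}(t)z^{-k_{ij}}+(\text{lower order poles}),\qquad a_{ij}\not\equiv0,$$
and put $P(t)=\{(i,j):i\neq j,\ a_{ij}(t)\ne0\}$. Nothing is assumed about the zeros of the $a_{ij}$ or about resonances.

**Theorem 1.** *Let $\mathcal N$ be elementary. Every $t_o\in T$ has arbitrarily small connected neighbourhoods $B$ with $\Gamma(B,\mathcal H)=\mathcal H_{t_o}$ and the following property. For every $t\in B$, the restriction $\Gamma(B,\mathcal H)\to H(\mathcal N_t)$ is injective, and its image consists exactly of the classes whose Stokes multipliers have zero $(i,j)$ block whenever $a_{ij}(t_o)=0$. In particular:*

*(a) $\mathcal H_{t_o}$ is an affine space of dimension $\sum_{(i,j)\in P(t_o)}k_{ij}n_in_j$.*

*(b) $\operatorname{res}_{t_o}$ is bijective if and only if, for all $i\ne j$, either $a_{ij}(t_o)\ne0$ or $q_i(t_o,\cdot)=q_j(t_o,\cdot)$.*

For factors $f_i(t)/z$ the condition in (b) is automatic, which gives Sabbah's local theorem. Taking $t\neq t_o$ gives the vanishing theorem and its converse in every Poincaré rank.

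In higher rank the obstruction does occur. Take blocks of size one with $q_1=t/z^2+1/z$, $q_2=0$ and $q_3=1/z^3$. Then $H(\mathcal N_0)$ has dimension $14$, and the data that extend form a subspace of dimension $12$.

**Theorem 2.** *Let $\mathcal N$ be elementary and $\Delta=\bigcup_{i\neq j}\{a_{ij}=0\}$.*

*(a) $\mathcal H$ is locally constant on each set on which $P(t)$ is constant.*

*(b) A section of $\mathcal H$ on $T\setminus\Delta$ extends to $T$ if and only if it extends across at least one point of each irreducible component of $\Delta$.*

*(c) Suppose that every irreducible component of $\Delta$ contains $t_o$, and that $\pi_1(B\setminus\Delta)\to\pi_1(T\setminus\Delta)$ is onto for small polydiscs $B\ni t_o$. Then $\Gamma(T,\mathcal H)=\mathcal H_{t_o}$.*

Thus the global marked connections are the monodromy-invariant Stokes data that satisfy the vanishing conditions of Theorem 1 near one point of each component of $\Delta$. Sabbah's domains satisfy the hypotheses of (c), as we check in §5.

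Both theorems come from a result that needs no decomposition at $t_o$. An estimate holds *near $(t,\vartheta)$* if it holds uniformly on the product of a neighbourhood of $t$ and a small sector around $\arg z=\vartheta$. The symbol $\sim$ denotes asymptotic expansion. By integrability, a horizontal section on a sector of one slice extends uniquely to the nearby slices. We identify it with this extension.

Call a Stokes multiplier $S_d$ at $t_o$ *persistent* if $S_d\sim1$ near $(t_o,d)$. This is a linear condition on $S_d-1$, and it involves only $\mathcal N$.

Call a connection $\mathcal E$ *bounded at $t_o$* if the leading coefficients of the nonzero exponential factors of $\mathcal E_t$ are bounded for $t$ near $t_o$, outside some nowhere dense analytic set.

**Theorem 3.** *If $\operatorname{End}\mathcal N$ is bounded at $t_o$, then $\operatorname{res}_{t_o}$ is a bijection from $\mathcal H_{t_o}$ onto the affine space of classes all of whose Stokes multipliers are persistent.*

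Boundedness cannot be dropped (§7). It holds for elementary models, and also in the following situation.

**Corollary 4.** *Let $\mathcal N$ have rank $n$ and matrix $\Omega=z^{-k}\big(A\,dz/z+\sum_\mu C_\mu dt_\mu\big)$, with $k\ge1$ and $A,C_\mu$ holomorphic. Assume that $A(t,0)$ has distinct eigenvalues for generic $t$. The matrix $A(t_o,0)$ may have any Jordan form; let $m_u$ be the multiplicities of its eigenvalues.*

*(a) A class extends if and only if, for each $d$, we have $S_d-1=O(e^{-c|z|^{-k}})$ on a sector around $d$ for some $c>0$. Hence $\dim\mathcal H_{t_o}=k(n^2-\sum m_u^2)$, and $\operatorname{res}_{t_o}$ is bijective if and only if $\operatorname{End}\mathcal N_{t_o}$ has no slope in $(0,k)$.*

*(b) If $\Omega=(U(t)/z+V)\,dz/z+C(t)/z$, with $V$ constant and $C$ a matrix of $1$-forms on $T$, then $\operatorname{res}_{t_o}$ is bijective. In particular, Sabbah's bijection holds at every point of a generically semisimple Frobenius manifold.*

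Injectivity is Teyssier's theorem, and constructing extensions is an application of the Malgrange–Sibuya theorem. The main work is to prove that no other data extend. For this we use the cohomological form of multisummability due to Malgrange and Ramis [MR]. The idea of carrying estimates from a circle to a turning point inside it is familiar from singular perturbation theory, for example [CRSS].

## 2. Preliminaries

The standard facts (F1)–(F5) below are used without proof.

### One variable

A connection $E$ in one variable has a formal fundamental matrix $\hat H\bigoplus_q e^qz^{L_q}$. The $q$ are its *exponential factors*. A nonzero factor $q=az^{-k}+\cdots$ has *degree* $k$ and *leading coefficient* $a$. It has *maximal decay* at $d$ if $ae^{-ikd}<0$.

Let $\mathcal A$ be the sheaf, on the circle of directions, of holomorphic functions with an asymptotic expansion in $\mathbb C((z))$. Let $\mathcal A^0$ be the subsheaf of functions with zero expansion. For $k>0$, let $\mathcal A^k$ consist of the functions that are locally $O(e^{-c|z|^{-k}})$ for some $c>0$. Put $\mathcal A^\infty=0$. We use the same symbols for vector-valued functions.

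Fix *levels* $0<k_1<\dots<k_r$ with $r\ge1$, and put $k_{r+1}=\infty$. For a direction $\theta$ put
$$I_0=S^1,\qquad I_i=[\theta-\pi/(2k_i),\ \theta+\pi/(2k_i)].$$
Long arcs are read on the universal cover. A *$j$-sum* of a formal series $\hat f$ in direction $\theta$ is a family
$$f_i\in\Gamma(I_i,\mathcal A/\mathcal A^{k_{i+1}}),\qquad 0\le i\le j,$$
whose local representatives have expansion $\hat f$, and such that $f_i\equiv f_{i-1}\bmod\mathcal A^{k_i}$ on $I_i$ for $i\geq1$. For $j=r$, the last term $f_r$ is a function, the *multisum*. A $j$-sum is *horizontal* if each $f_i$ is locally represented by horizontal sections.

**(F1) Uniqueness** [MR, LR2]. We have $\Gamma(S^1,\mathcal A^0/\mathcal A^{k_1})=0$ and $\Gamma(I_i,\mathcal A^{k_i}/\mathcal A^{k_{i+1}})=0$ (the relative Watson lemma). Hence $j$-sums are unique. Multisummation is compatible with products, with ramification, and with enlarging the list of levels.

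**(F2) Multisummability** [BBRS, MR, LR2]. Let $\hat f$ be a formal horizontal section of $E$. Suppose the levels include the degrees of the nonzero exponential factors. Then $\hat f$ has a horizontal $r$-sum in all but finitely many directions. For every $d$, the multisums in directions $d\pm\eta$, with $\eta>0$ small, define horizontal sections $f_d^\pm$ independent of $\eta$.

The matrix $\hat H$ likewise has lateral sums $H_d^\pm$. Let $V_d(E)$ be the span of the columns of $H_d^+\bigoplus e^qz^{L_q}$ for which $q$ has maximal decay at $d$. Then $f_d^+-f_d^-\in V_d(E)$.

If a nonzero horizontal section $y$ has components $y_q$ in this fundamental matrix, then on a small sector around $d$
$$\log|y|=\max_{y_q\ne0}\operatorname{Re}q+O(\log(1/|z|)).\tag{1}$$

**(F3) Classification** [LR1, LR2]. For a marking $\hat F:\hat N\to\hat M$, put $S_d=(F_d^+)^{-1}F_d^-$. These are the *Stokes multipliers*, and they give a bijection
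$$H(N)\simeq\prod_d\big(1+V_d(\operatorname{End}N)\big).$$
They can be recognized as follows. Cut the circle into closed arcs, and take horizontal matrices asymptotic to $\hat F$ near each arc. If the transition $F_+^{-1}F_-$ at each cut $d$ lies in $1+V_d(\operatorname{End}N)$, then these transitions are the Stokes multipliers, and all other multipliers equal $1$.

This is usually stated when $N$ is a normal form. The general case follows by composing with a marking $\hat H$ of $N$ by its normal form, since
$$S_d(\hat F)=H_d^+\,S_d(\hat F\hat H)\,S_d(\hat H)^{-1}(H_d^+)^{-1}.$$

### Parameters

**(F4) Malgrange–Sibuya theorem** [M1], [S3, Th. 12.2]. Cut the circle into finitely many closed arcs $J$. At each cut $d$, let a holomorphic matrix $S_d\sim1$ near $(t,d)$ be given. Then there are a neighbourhood $B$ of $t$, a matrix $\hat F\in GL_n(\mathcal O(B)[[z]])$, and holomorphic matrices $F_J\sim\hat F$ near $\{t\}\times J$ whose transitions are the $S_d$.

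**(F5) Generic structure** [M2, Maj]. Let $\mathcal E$ be a connection defined near $t_o$. After a ramification there is a nowhere dense analytic set $\Delta$ with the following properties.

- Near each $t\notin\Delta$, the connection $\mathcal E$ is formally isomorphic to an unramified elementary one, in which all nonzero $q_i$ and $q_i-q_j$ have nowhere vanishing leading coefficients.
- Near each $(t,\vartheta)$ with $t\notin\Delta$, this formal isomorphism is the expansion of a horizontal isomorphism.

In particular, (1) holds uniformly near $(t,\vartheta)$ for the resulting decomposition of horizontal sections.

**Lemma 5.** *In the situation of (F5), let the levels include the degrees of the nonzero exponential factors. Let $t\notin\Delta$, let $y$ be horizontal on a sector around $\vartheta$, and let $1\le i\le r$.*

*(a) If $y(t,\cdot)\in\mathcal A^0_\vartheta$, then $y(t,\cdot)\in\mathcal A^{k_1}_\vartheta$. If $y(t,\cdot)\in\mathcal A^{k_i}_\vartheta$, then $y=O(e^{-c|z|^{-k_i}})$ near $(t,\vartheta)$ for some $c>0$.*

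*(b) If $y(t,\cdot)\in\mathcal A^{k_i}_\vartheta$, the condition $y(t,\cdot)\in\mathcal A^{k_{i+1}}_{\vartheta'}$ is independent of $\vartheta'$ near $\vartheta$.*

*(c) Every formal horizontal section $\hat f$ is the expansion of a horizontal section near $(t,\vartheta)$. If $y(t,\cdot)\sim\hat f(t,\cdot)$ near $\vartheta$, then $y\sim\hat f$ near $(t,\vartheta)$.*

*Proof.* By (1), $y(t,\cdot)$ decreases rapidly on an open sector around $\vartheta$ exactly when each $q$ with $y_q\ne0$ is nonzero and its leading term satisfies $\operatorname{Re}(a(t)e^{-ik\vartheta})<0$. This condition is open in $(t,\vartheta)$. When it holds, the order of decrease is the smallest degree present. This proves (a) and (b).

A formal horizontal section of the elementary model lies in its regular summand, so it converges. Its image under the sectorial isomorphism is a horizontal section $h\sim\hat f$. Applying (a) to $y-h$ proves (c). ∎

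The next lemma is a case of Teyssier's theorem [T]. In our setting it has a short proof.

**Lemma 6.** *For any $\mathcal N$, two sections of $\mathcal H$ on a connected open set that agree on one slice are equal.*

*Proof.* It suffices to work on a polydisc $B$ over which both connections are given by systems on $B\times\{0<|z|<\rho\}$. Put $\hat G=\hat F_2\hat F_1^{-1}$, and suppose that $\hat G(t_1,\cdot)$ converges for some $t_1\in B$. Its horizontal extension $G=\sum_{m\in\mathbb Z}G_m(t)z^m$ is single-valued and holomorphic for $z\neq0$.

Horizontality gives identities $\partial_t^\alpha Y=C_\alpha Y$, with $C_\alpha$ meromorphic along $z=0$, valid both for $Y=G$ and for $Y=\hat G$. So $G_m$ and the coefficient of $z^m$ in $\hat G$ have the same Taylor series at $t_1$. Thus $\hat G=G$ converges, and it is an isomorphism of marked connections. ∎

## 3. Uniform summation across turning points

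Let $\mathcal A^{k,c}$ be the sheaf of functions that are locally $O(e^{-c|z|^{-k}})$, with $c$ now fixed. We need a quantitative form of Watson's lemma, in which the resulting rate of decrease depends only on $c$.

**Lemma 7.** *Let $k\ge1$, let $I$ be the closed arc of length $\pi/k$ centred at $\theta$, and let $u\in\Gamma(I,\mathcal A^k/\mathcal A^{k,c})$. On each ray $\arg z=\vartheta$ interior to $I$, the representatives of $u$ are*
$$O\big(\exp(-\tfrac c2\cos(k(\vartheta-\theta))\,|z|^{-k})\big).$$

*Proof.* Put $w=(e^{-i\theta}z)^{-k}$. At the ends of $I$ we have $\operatorname{Re}w=0$, and the representatives of $u$ decrease exponentially in $|w|$ near these ends. So there is a closed arc $I'$ in the interior of $I$, containing $\vartheta$, near whose ends the representatives of $e^{cw/2}u$ are bounded.

Subdivide $I'$ into arcs carrying representatives $u_a$, and put $v_a=e^{cw/2}u_a$. Near the dividing rays, $v_{a+1}-v_a=O(e^{-c|w|/2})$. The Cauchy–Heine integrals of these differences give bounded holomorphic functions $b_a$, on sectors of smaller radius, with $b_{a+1}-b_a=v_{a+1}-v_a$.

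The functions $v_a-b_a$ glue to a holomorphic function on a sector of opening less than $\pi$ in $w$. This function is $O(e^{c|w|/2})$ and is bounded on the boundary. By Phragmén–Lindelöf it is bounded. Hence so are the $v_a$. ∎

**Theorem 8.** *Let $\mathcal E$ be bounded at $t_o$, and let $\hat f$ be a formal horizontal section near $t_o$. Let the levels include the degrees of the nonzero exponential factors at generic $t$. For all but finitely many $\theta$ there is a horizontal section $f$ such that:*

- *$f\sim\hat f$ near $(t_o,\vartheta)$ whenever $|\vartheta-\theta|\le\pi/(2k_r)$;*
- *$f(t,\cdot)$ is the multisum of $\hat f(t,\cdot)$ in direction $\theta$ for every $t$ near $t_o$.*

*Proof.* After a ramification, (F5) applies and the levels are integers.

**Choice of $\theta$.** For each level $k$, form the polynomial $\prod(X-a(t))$, where $a(t)$ runs over the leading coefficients of the factors of degree $k$. Its coefficients are single-valued, holomorphic and bounded off $\Delta$, so they extend holomorphically to $t_o$. Thus the $a(t)$ have finitely many limit values as $t\to t_o$.

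Exclude the finitely many $\theta$ for which $ae^{-ik\theta}<0$ for some level $k$ and some nonzero limit value $a$ of that level. By boundedness, every remaining $\theta$ has the following property.

> $(*)$ For every $\delta>0$ and all $t\notin\Delta$ close enough to $t_o$, each exponential factor of $\mathcal E_t$ with maximal decay at $\theta$ has leading coefficient of modulus less than $\delta$.

We prove the following statement by induction on $j\le r$.

> $(P_j)$ For all $t\notin\Delta$ near $t_o$, the series $\hat f(t,\cdot)$ has a horizontal $j$-sum $(f_i(t))_{i\le j}$ in direction $\theta$.

Statement $(P_0)$ follows from Lemma 5(a) and (c). Steps 1 and 2 draw consequences from $(P_j)$, and Step 3 is the inductive step.

**Step 1: local constancy.** Assume $(P_j)$, and take $t_1\notin\Delta$ near $t_o$. Cover each $I_i$ by the relative interiors of finitely many closed arcs, each carrying a horizontal representative of $f_i(t_1)$.

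That these representatives define a $j$-sum amounts to finitely many asymptotic conditions along compact arcs. By Lemma 5(a) and (c), the conditions still hold for $t$ near $t_1$. By uniqueness, the same horizontal sections represent $f_i(t)$ for these $t$.

**Step 2: uniform representatives.** Still assume $(P_j)$. Choose coordinates $t=(t',s)$ centred at $t_o$ and a small disc $\{t'=0,\ |s|\le\varepsilon\}$ whose boundary circle $C$ misses $\Delta$.

Fix $i\le j$ and $\vartheta\in I_i$. By Step 1 and compactness, we can cut $C$ into finitely many closed arcs $C_b$ and choose horizontal sections $h_b$ and a closed neighbourhood $J$ of $\vartheta$ in $I_i$, such that $h_b$ represents $f_i(0,\sigma)$ along $J$ for all $\sigma\in C_b$. Define
$$g(t',s,z)=\sum_b\frac1{2\pi\sqrt{-1}}\int_{C_b}\frac{h_b(t',\sigma,z)}{\sigma-s}\,d\sigma.\tag{2}$$

By Lemma 5(c) and compactness, $h_b\sim\hat f$ uniformly near $C_b\times J$. The coefficients of $\hat f$ are holomorphic in the whole disc. Cauchy's formula therefore gives $g\sim\hat f$ near $\{t_o\}\times J$.

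Let $g'$ be another such function, for an index $i'\le i$ and an arc $J'$. Pass to a common subdivision of $C$. Along $J\cap J'$, the horizontal sections in the two integrands agree modulo $\mathcal A^{k_{i'+1}}$. Lemma 5(a) and compactness give
$$g-g'=O\big(e^{-c|z|^{-k_{i'+1}}}\big)\quad\text{near }\{t_o\}\times(J\cap J').$$
For $i'=r$ this means $g=g'$.

For each $i$, choose finitely many arcs $J$ whose relative interiors cover $I_i$. The functions (2) then define a $j$-sum of $\hat f(t,\cdot)$ for every $t$ near $t_o$, including $t\in\Delta$. For $t\notin\Delta$ it equals $(f_i(t))$, by uniqueness. In particular, if $j<r$:

> $(U_j)$ There is $c>0$, **independent of $t$**, such that for all $t\notin\Delta$ near $t_o$, the section $f_j(t)$ lifts to a section $g(t)$ of $\mathcal A/\mathcal A^{k_{j+1},c}$ over $I_j$.

**Step 3: $(P_{j-1})$ implies $(P_j)$.** Put $k=k_j$ and $I=I_j$. Take $c$ and $g(t)$ from $(U_{j-1})$. Shrink the neighbourhood of $t_o$ so that $(*)$ holds with $\delta=c/3$, and fix $t\notin\Delta$ in it.

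For small $\eta>0$, (F2) gives horizontal $r$-sums $(f_i^\pm)$ of $\hat f(t,\cdot)$ in the directions $\theta\pm\eta$. Take $\eta$ so small that:

- $f_r^\pm$ are the lateral sums at $\theta$, and $\theta$ is interior to $I_r\pm\eta$;
- the given $(j-1)$-sum extends to the arcs $I_i\pm\eta$ for $i<j$;
- $I\pm\eta\subset I_{j-1}$ and $\cos k\eta>2/3$.

By uniqueness of $(j-1)$-sums, $f_j^\pm\equiv f_{j-1}(t)\bmod\mathcal A^k$ on $I\pm\eta$. Hence
$$f_j^\pm-g(t)\in\Gamma(I\pm\eta,\ \mathcal A^k/\mathcal A^{k,c}).$$
Apply Lemma 7 to both sections on the ray $\arg z=\theta$, and subtract. Since $f_r^\pm$ represents $f_j^\pm$ at $\theta$, we obtain on this ray
$$v:=f_r^+-f_r^-=O\big(e^{-\frac c3|z|^{-k}}\big).$$

By (F2), $v\in V_\theta(\mathcal E_t)$. By $(*)$, every factor occurring in $v$ has leading coefficient of modulus less than $c/3$. Comparison with (1) shows that $v$ has no component of degree at most $k$. So $v\in\mathcal A_\theta^{k_{j+1}}$, which means that $f_j^+$ and $f_j^-$ have the same germ at $\theta$.

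On the connected arc $(I+\eta)\cap(I-\eta)$, the difference $f_j^+-f_j^-$ is locally represented by horizontal sections in $\mathcal A^k$. By Lemma 5(b), the set where its germ vanishes is open and closed. So $f_j^+$ and $f_j^-$ agree on the whole overlap. They glue to a section over $I$, which proves $(P_j)$.

**Conclusion.** Apply Steps 1 and 2 with $i=j=r$. The horizontal section $f_r(t)$ is locally constant along $C$. So all the $h_b$ in (2) equal a single horizontal section $f$, and $g=f$ by Cauchy's formula. Step 2 now gives both assertions. ∎

## 4. Proof of Theorem 3

Injectivity is Lemma 6.

**Persistent data extend.** This part holds for any $\mathcal N$. Apply (F4) to the horizontal extensions of the given $S_d$. Since the $S_d$ are horizontal, the matrices
$$dF_J\,F_J^{-1}+F_J\,\Omega\,F_J^{-1}$$
agree on overlaps. They have moderate growth, so they define an integrable meromorphic connection $\mathcal M$, marked by $\hat F$. By (F3), its Stokes multipliers at $t_o$ are the $S_d$.

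The class so constructed depends only on the $S_d$. Indeed, for another solution $(F_J')$, the products $F_J'F_J^{-1}$ glue to a meromorphic isomorphism of marked connections.

**Data that extend are persistent.** Let $(\mathcal M,\hat F)$ be a marked connection near $t_o$. Then $\hat F$ is a formal horizontal section of $\operatorname{Hom}(\mathcal N,\mathcal M)$. This connection is formally isomorphic to $\operatorname{End}\mathcal N$, so it is bounded at $t_o$.

Given $d$, apply Theorem 8 in the directions $d\pm\eta$ for small $\eta>0$. It shows that the horizontal extensions of the two lateral sums $F_d^\pm$ of $\hat F(t_o,\cdot)$ are both asymptotic to $\hat F$ near $(t_o,d)$. Hence $S_d=(F_d^+)^{-1}F_d^-\sim1$ near $(t_o,d)$. ∎

## 5. Elementary models

### Proof of Theorem 1

The generic leading coefficients of $\operatorname{End}\mathcal N$ are the holomorphic functions $a_{ij}$, so Theorem 3 applies. On each sector we fix a branch of $z^{1/p}$. Changing the branch permutes the indices and preserves $P(t)$.

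**The persistent multipliers.** A horizontal endomorphism has $(i,j)$ block
$$e^{q_i-q_j}z^{L_i}C_{ij}z^{-L_j},\qquad C_{ij}\text{ constant}.$$
Suppose $a_{ij}(t_o)=0$. Since $a_{ij}\not\equiv0$, it takes nonzero values of every argument in each neighbourhood of $t_o$. So on any given ray, a nonzero $(i,j)$ block grows exponentially for some $t$ arbitrarily close to $t_o$.

Suppose instead that $a_{ij}(t_o)\ne0$ and that $(q_i-q_j)(t_o,\cdot)$ has maximal decay at $d$. Then the block decreases exponentially near $(t_o,d)$. Let $R_d$ be the set of pairs of this second kind.

The persistent multipliers at $d$ therefore form the set $G(R_d)$ of horizontal endomorphisms $S$ such that $S-1$ is supported on the blocks in $R_d$. A pair in $P(t_o)$ has $pk_{ij}$ directions of maximal decay on the $p$-fold cover of the circle. Counting these and dividing by $p$ gives (a). Part (b) follows because every nonzero $(q_i-q_j)(t_o,\cdot)$ has a direction of maximal decay.

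**A common neighbourhood.** Choose small disjoint closed arcs $J_d$ around the directions $d$ with $R_d\ne\emptyset$. Choose a polydisc $B\ni t_o$ so small that, for all $t\in B$ and $(i,j)\in R_d$:

- the leading term of $(q_i-q_j)(t,\cdot)$ has degree $k_{ij}$ and negative real part on $J_d$;
- this factor has exactly one direction of maximal decay in the interior of $J_d$.

These account for all the directions of maximal decay at $t$ of the pairs in $P(t_o)$.

Given $(S_d)\in\prod_dG(R_d)$, the construction of §4 applies at every point of $B$. The resulting germs depend only on the $S_d$, so they glue to a section over $B$. With Theorem 3 and Lemma 6, this gives
$$\Gamma(B,\mathcal H)=\mathcal H_{t_o}=\prod_dG(R_d).$$

**Restriction to $t\in B$.** Partition $R_d=R_{d,1}\sqcup\dots\sqcup R_{d,m}$ according to the directions $\delta_1<\dots<\delta_m$ of maximal decay at $t$ in $J_d$.

All these sets of pairs are transitive. Indeed, if two factors have maximal decay in the same direction, their leading terms cannot cancel. Their sum has the larger of the two degrees, and it has maximal decay in that direction.

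So $G(R_d)$ and the $G(R_{d,\mu})$ are unipotent groups. Each is the product of its root subgroups in any order, with unique factorization [Bo, §14.4]. Therefore multiplication
$$G(R_{d,m})\times\dots\times G(R_{d,1})\longrightarrow G(R_d)\tag{3}$$
is bijective.

Write $S_d=S_{d,m}\cdots S_{d,1}$ accordingly. Let $F_-=F_+S_d$ be the matrices of the construction on the two sides of $d$. Between $\delta_\mu$ and $\delta_{\mu+1}$, use $F_+S_{d,m}\cdots S_{d,\mu+1}$ instead. On the slice $t$, all these matrices are asymptotic to $\hat F$ along $J_d$, because all the $S_{d,\mu}$ are asymptotic to $1$ there. The transition at $\delta_\mu$ is $S_{d,\mu}$.

By (F3), the $S_{d,\mu}$ are the Stokes multipliers at $t$. By (3), they range over exactly the families supported on $P(t_o)$. Injectivity is Lemma 6. ∎

### Proof of Theorem 2

For $x\in T$, let $B_x$ be a polydisc as in Theorem 1.

(a) Let $y\in B_x$ with $P(y)=P(x)$. By Theorem 1 at $x$ and at $y$, the sets $\Gamma(B_x,\mathcal H)$ and $\mathcal H_y$ inject into $H(\mathcal N_y)$ with the same image. So $\Gamma(B_x,\mathcal H)\to\mathcal H_y$ is bijective.

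(b) Necessity is clear. Let $\sigma$ be a section on $T\setminus\Delta$, and let $W$ be the open set of points across which it extends. The local extensions are unique by Lemma 6, so they glue.

Let $Z$ be an irreducible component of $\Delta$, and put $Z^\circ=Z\setminus\operatorname{Sing}\Delta$. This set is connected and dense in $Z$, and $P$ is constant on it. By hypothesis, $W\cap Z^\circ$ is nonempty.

Let $x\in Z^\circ$ lie in the closure of $W\cap Z^\circ$, and pick $y\in B_x\cap W\cap Z^\circ$. By (a), the germ of $\sigma$ at $y$ extends to $B_x$. By Lemma 6, this extension agrees with $\sigma$ on the connected set $B_x\setminus\Delta$. Hence $x\in W$, and it follows that $Z^\circ\subset W$.

So $\sigma$ extends to $T\setminus\operatorname{Sing}\Delta$. Marked connections extend across analytic subsets of codimension at least two in $T$. This is Malgrange's extension theorem, in the marked form proved in [S1, §2.3]. Thus $W=T$.

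(c) A germ at $t_o$ gives a section of the locally constant sheaf $\mathcal H|_{T\setminus\Delta}$ over some $B\setminus\Delta$. By the hypothesis on fundamental groups, it extends to $T\setminus\Delta$. By (b) it extends to $T$, and by Lemma 6 the extension is unique. ∎

**Sabbah's domains.** In [S1], $q_i=t_i/z$ and the base is an open set $U\subset\mathbb C^n$. It meets only the diagonal hyperplanes containing the stratum $S_o$ of $t_o$. It is stable under linear contraction towards $S_o$, and $U\cap S_o$ is simply connected.

Each of these hyperplanes therefore meets $U$ in a connected manifold containing $t_o$. Any loop in $U\setminus\Delta$ can be moved close to $S_o$ by the contraction, and then close to $t_o$ by contracting its projection in $U\cap S_o$. So Theorems 1(b) and 2(c) contain the main theorem of [S1].

## 6. Proof of Corollary 4

(a) At every $t$, the exponential factors of $\mathcal N_t$ have the form $-uz^{-k}/k$ plus terms of lower degree, where $u$ runs over the eigenvalues of $A(t,0)$ with multiplicity. So for generic $t$, all nonzero factors of $\operatorname{End}\mathcal N_t$ have degree $k$ and bounded leading coefficients. Theorem 3 applies.

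Put $v=S_d-1$. Gronwall's inequality in the $t$ directions gives
$$|v(t,z)|\le|v(t_o,z)|\exp\big(K|t-t_o|\,|z|^{-k}\big).$$
Hence $S_d$ is persistent if $v(t_o,\cdot)\in\mathcal A^k_d$.

Conversely, suppose that $S_d$ is persistent. Take a small disc centred at $t_o$ whose boundary $C$ misses the set $\Delta$ of (F5). By Lemma 5(a) and compactness, $v=O(e^{-c|z|^{-k}})$ near $C\times\{d\}$. The maximum principle gives the same bound at $t_o$.

So $S_d$ is persistent exactly when all components of $v(t_o,\cdot)$ have degree $k$. Counted with multiplicity, $\operatorname{End}\mathcal N_{t_o}$ has $n^2-\sum m_u^2$ factors of degree $k$, and each has $k$ directions of maximal decay. This proves (a).

(b) We use the classical second structure connection, the Laplace dual system
$$d\Psi=(d\lambda+C)(\lambda-U)^{-1}(V-1)\Psi .$$
It is integrable, by the integrability relations $[U,C]=0$, $dU+C+[V,C]=0$ and $dC=C\wedge C=0$ of $\mathcal N$.

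For generic $t$ it is Fuchsian in $\lambda$, so it is regular at the generic points of its pole divisor. By Deligne's criterion [D, II.4.1], its restriction to $t=t_o$ has regular singularities. At $\lambda=\infty$ it has a simple pole.

The localized Laplace transform of this restriction is $\mathcal N_{t_o}$. The Laplace transform of a regular holonomic module has only exponential factors of the form $-u/z$ [M3, Ch. XII]. So $\operatorname{End}\mathcal N_{t_o}$ has no slope in $(0,1)$, and (a) applies.

The structure connection of a Frobenius manifold has the stated form in a flat frame. On the semisimple locus the eigenvalues of $U$ are local coordinates, so they are generically distinct. ∎

## 7. Boundedness cannot be dropped

Put $\Phi=-u^2/2+tzu^3-z^4u^4$. For $z>0$, let
$$Y_m(t,z)=\int_{\mathbb R}u^me^{\Phi}\,du .$$
Integration by parts reduces every $Y_m$ to $Y_0,Y_1,Y_2$, dividing only by powers of $z$. So $Y=(Y_0,Y_1,Y_2)$ is horizontal for an integrable Gauss–Manin system $\mathcal E$ of rank three over $T=\mathbb C$, with poles only on $z=0$. Expanding $e^{tzu^3-z^4u^4}$ in powers of $z$ and integrating termwise gives a formal horizontal section $\hat Y\in\mathbb C[t][[z]]^3$.

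We claim that no horizontal section is asymptotic to $\hat Y$ near $(t,\vartheta)=(0,0)$. At $t=0$, in the variable $x=z^4$, the system reads
$$x^2\partial_xY=\frac1{16}\begin{pmatrix}-4x&0&4x\\0&-1-8x&0\\1&0&-1-12x\end{pmatrix}Y .$$
Its exponential factors are $0$, $1/(16z^4)$ and $1/(16z^4)$. So the solutions that stay bounded as $z\to0^+$ form a line. By dominated convergence $Y(0,z)\to\hat Y(0,0)\ne0$, so $Y$ is the only candidate.

But for fixed $t>0$ and $0<z<1$, the substitution $u=v/z$ gives
$$Y_0(t,z)\ge\frac1z\int_{1/t}^{1/t+1}\exp\Big(\frac{tv^3-v^2/2}{z^2}-v^4\Big)dv\ \ge\ c_t\,e^{1/(2t^2z^2)},$$
with $c_t>0$. This proves the claim, so Theorem 8 fails for $\mathcal E$.

Now take $\mathcal N=\mathcal O(*T)\oplus\mathcal E$, and mark $\mathcal N$ itself by
$$\hat F=\begin{pmatrix}1&0\\ \hat Y&1\end{pmatrix}.$$
Suppose all its Stokes multipliers at $t=0$ were persistent. The construction of §4 and Lemma 6 would then give a horizontal matrix asymptotic to $\hat F$ near $(0,0)$, contradicting the claim. So Theorem 3 also fails without boundedness. For such $\mathcal N$, persistent data still extend uniquely, but we do not determine the full image of the restriction map.
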